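\documentclass[aps,prd,preprint]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{The Evolution of Hadron Spectra on Both Sides of the Peak}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a closed equation which evolves one hadron spectrum, given at a scale $Q_0$, over the whole range of $\xi=\ln(1/x)$ without a model of hadronization. Suppose that the equation of the Modified Leading Logarithm Approximation holds above a scale $Q_1$, and that hadron energies $p$ are bounded below by $m$. We show that evolution with a splitting function is then exact for $p\geq Q_1$, and that no splitting function extends it further. For $x\leq m/Q_1$ we find a second exact equation, in which the growth at fixed $p$ is a convolution over softer hadrons. One spectrum determines those at all other energies if and only if $Q_0\geq Q_1^2/m$. With quark-gluon mixing and the full $z$ dependence of the splitting functions, the closed equation holds up to a power correction. No fit to data is made.
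\end{abstract}
\maketitle

\section{Introduction}
\label{Intro}

The momentum spectrum of the hadrons in a jet depends on confinement, but its variation with the jet energy $Q$ is governed by perturbative Quantum Chromodynamics (QCD). At large and intermediate momentum fractions $x=p/Q$, one therefore parameterizes the fragmentation functions (FF's) at a scale $Q_0$ and evolves them with splitting functions. At small $x$, where the spectrum in $\xi=\ln(1/x)$ has its peak, the splitting functions contain large logarithms. The first two classes of these are summed by the Modified Leading Logarithm Approximation (MLLA) \cite{Book,KO}. The MLLA is usually combined with a model for the input, Local Parton-Hadron Duality (LPHD) \cite{ADKT}.

Albino, Kniehl, Kramer and Ochs \cite{AKKO} dispensed with this model. They evolved a fitted spectrum from $Q_0=7$ GeV with the MLLA anomalous dimension, and described $e^+e^-$ data between $\sqrt{s}=2Q=14$ and 202 GeV up to and around the peak. At larger $\xi$ their curves departed from the data, which they attributed to missing next-to-MLLA terms, in particular quark-gluon mixing. A good fit beyond the peak was later obtained by holding the higher cumulants of the spectrum fixed \cite{AKK}, at the cost of altering the evolution and losing the small $\xi$ region.

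Since then the resummation has been matched to fixed order evolution \cite{AKKO2} and extended to the third class of logarithms \cite{Vogt,KVY}. Fits at this accuracy still impose a lower cut on $x$ \cite{AKRS}. The peak region has been described with distorted Gaussians whose moments include next-to-MLLA terms \cite{PRdE}, and with a resummed form of the LPHD \cite{Neill}. The work closest to ours interprets the two branches of the anomalous dimension through the mixing of DGLAP and BFKL light-ray operators \cite{CCSZ}. This fixes the asymptotic growth of the energy moments, including those dominated by soft hadrons. It has led to wave equations for hadron densities \cite{HSZ} and to the growth rate of the multiplicity through the fifth class of logarithms \cite{Wang}. A wave equation, however, like the MLLA equation itself, needs the energy derivative of the spectrum as a second input function.

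Here we construct the evolution which the approach of Ref.\ \cite{AKKO} requires: it takes a single spectrum as input, uses no hadronization model, and holds for all $\xi$. There are three steps. Firstly, we find the exact region in which a splitting function can generate the evolution. Secondly, we derive a different closed equation for the remaining region and join the two. Thirdly, we extend the result to coupled quark and gluon spectra. To our knowledge, the second equation, the joined equation and the condition for one spectrum to suffice have not been given before. Our results are analytic statements about the evolution equations specified below. They extend the range in $\xi$ of model-independent evolution, not its logarithmic accuracy.

Section \ref{MLLA} sets up the MLLA equation and shows why an anomalous dimension cannot reproduce its solutions at large $\xi$. The new evolution is derived in Section \ref{Whole} and generalized in Section \ref{FS}. Section \ref{Concl} summarizes the results and their limitations.

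\section{MLLA evolution}
\label{MLLA}

We write $D(\xi,t)=dn/d\xi$ for the spectrum, with $t=\ln(Q/\Lambda_{\rm QCD})$, and $D_\omega(t)=\int d\xi\, e^{-\omega\xi}D(\xi,t)$ for its moments. The MLLA equation \cite{Book}, on which Ref.\ \cite{AKKO} is based, reads in $\xi$ space
\begin{equation}
(\partial_t+\partial_\xi)(\partial_t+\epsilon)D=gD,
\qquad
g=\gamma_0^2=4N_c\frac{\alpha_s}{2\pi},
\qquad
\epsilon=a\frac{\alpha_s}{2\pi},
\label{mlla}
\end{equation}
where $a=11N_c/3+2N_f/(3N_c^2)$. At one loop $\alpha_s/(2\pi)=1/(bt)$, with $b=11N_c/3-2N_f/3$. Unless stated otherwise, $\alpha_s(t)$ may be any smooth positive function which is bounded together with its derivatives in the range considered.

Equation (\ref{mlla}) can be put into first order form in two ways:
\begin{align}
G&=(\partial_t+\epsilon)D, & (\partial_t+\partial_\xi)G&=gD,
\label{formG}\\
F&=(\partial_t+\partial_\xi)D, & (\partial_t+\epsilon)F&=\tilde g D,
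\label{formF}
\end{align}
where $\tilde g=g-d\epsilon/dt$. Note that $F$ is the derivative of the spectrum with respect to $\ln Q$ at fixed $p$. The system (\ref{formG}) is hyperbolic, and its characteristics are the lines of fixed $x$ and of fixed $p$. Integrating along them and iterating gives three standard facts. Smooth data $(D,G)$ at one scale determine a unique smooth solution at higher and lower scales. Disturbances travel with $0\leq d\xi/dt\leq 1$. Non-negative data remain non-negative as $t$ increases.

We make two assumptions. The first is that Eq.\ (\ref{mlla}) holds above some scale $Q_1<Q_0$, i.e.\ for $t\geq t_1$. The second is that $m\leq p\leq Q$ for some $m<Q_1$. The MLLA does not distinguish momentum from energy, and this bound is automatic if $p$ is the hadron's energy and $m$ its mass. We relax it in Section \ref{FS}. Let
\begin{equation}
L=\ln\frac{Q_1}{m},\qquad T=t-t_1=\ln\frac{Q}{Q_1}.
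\end{equation}
We call a solution {\it admissible} if $D(\xi,t_1)$ and $G(\xi,t_1)$ are smooth and vanish outside $0\leq\xi\leq L$. These two functions contain all the non-perturbative physics and are otherwise arbitrary. An admissible solution vanishes outside $0\leq\xi\leq T+L$.

In Ref.\ \cite{AKKO}, Eq.\ (\ref{mlla}) is replaced by $D_\omega(t)=E_\omega D_\omega(t_0)$, where $E_\omega$ is obtained from the first two terms of the anomalous dimension with one-loop running. With $S(t)=\sqrt{\omega^2+4g(t)}$, this factor can be written
\begin{equation}
E_\omega=\left[\frac{S(t_0)}{S(t)}\right]^{1/2}
\exp\int_{t_0}^t dt'\left[\frac{S(t')-\omega}{2}
-\frac{\epsilon(t')}{2}\left(1+\frac{\omega}{S(t')}\right)\right].
\label{E}
\end{equation}
Take $t>t_0$. The function $E_\omega$ is analytic outside a segment of the imaginary axis and tends to a constant at infinity. When continued from the right, it is singular only at four points of this segment, since elsewhere the $t'$ contour can be moved away from the zero of $S(t')$. At a small distance $\Delta$ from $\pm2i\gamma_0(t)$ it behaves as $\Delta^{-1/4}[1+O(\Delta^{1/2})]$, and near $\pm2i\gamma_0(t_0)$ as $\Delta^{1/4}$. The inverse transform of $(\omega-i\nu)^{-1/4}$ is $e^{i\nu\xi}\xi^{-3/4}/\Gamma(1/4)$. For any input which falls faster than exponentially, Eq.\ (\ref{E}) therefore gives at large $\xi$
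\begin{equation}
D(\xi,t)={\cal A}\,\xi^{-3/4}\cos(2\gamma_0\xi+\varphi)+O(\xi^{-5/4}),
\label{tail}
\end{equation}
where $\gamma_0=\gamma_0(t)$, $\varphi$ is independent of $\xi$, and
\begin{equation}
{\cal A}=\frac{2}{\Gamma(1/4)}\,|D_{2i\gamma_0}(t_0)|
\left[\frac{g(t_0)-g(t)}{\gamma_0}\right]^{1/4}
\exp\int_{t_0}^t dt'\left[\sqrt{g(t')-g(t)}-\frac{\epsilon(t')}{2}\right].
\end{equation}
This tail changes sign and extends past the kinematic limit. No choice of input removes it, since the analytic function $D_\omega(t_0)$ has only isolated zeros.

The amplitude is not small. Take the normalization 9.71 and variance 0.61 found in Ref.\ \cite{AKKO} at $Q_0=7$ GeV, neglect the skewness and kurtosis, and set $\Lambda_{\rm QCD}=317$ MeV and $N_f=3$. At $Q=45.6$ GeV the last three factors in ${\cal A}$ are about 7.0, 0.75 and 1.17. Thus ${\cal A}\approx3.4$, while the height of the input peak is about 5. Admissible solutions have no such tail, so it comes from the use of Eq.\ (\ref{E}) and not from terms missing in Eq.\ (\ref{mlla}).

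A better anomalous dimension does not solve the problem. We denote the convolutions over harder and over softer hadrons by
\begin{equation}
(h*D)(\xi)=\int_0^\infty d\eta\,h(\eta)D(\xi-\eta),
\qquad
(k\star D)(\xi)=\int_0^\infty d\eta\,k(\eta)D(\xi+\eta),
\end{equation}
with all functions taken at the same $t$. For two admissible solutions, let
\begin{equation}
W=D_1*G_2-D_2*G_1=D_1*\partial_tD_2-D_2*\partial_tD_1 .
\end{equation}
Equation (\ref{formG}) gives $\partial_tW_\omega=-(\omega+\epsilon)W_\omega$, so that
\begin{equation}
W(\xi,t)=e^{-I(t_1,t)}\,W(\xi-T,t_1),
\qquad I(t',t)=\int_{t'}^t dt''\,\epsilon(t'').
\label{wronski}
\end{equation}
Choose $(D_1,G_1)=(f,0)$ and $(D_2,G_2)=(f,f)$ at $t_1$, with $f>0$ for $0<\xi<L$. Both solutions are non-negative, and $W(\xi,t_1)=(f*f)(\xi)$. Hence $W(\xi,t)>0$ for $T<\xi<T+2L$.

Now suppose that at the scale $t$ both solutions obey $\partial_tD=P*D$ for $\xi\leq\xi_1$, with the same kernel $P$. Convolution is commutative, so $W=0$ for $\xi\leq\xi_1$, and therefore $\xi_1\leq T$. Thus {\it no splitting function, however it is resummed, reproduces the admissible solutions on a range of momenta extending from $p=Q$ to below $p=Q_1$.}

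The values of $\overline\xi$ fitted in Ref.\ \cite{AKKO} correspond to $p\approx0.7$ GeV at $\sqrt s=14$ GeV and $p\approx2.6$ GeV at 202 GeV. For $Q_1$ of 1 to 2 GeV, the excluded region therefore begins near the peak.

\section{Evolving the whole spectrum}
\label{Whole}

To obtain a closed evolution we must express $\partial_tD$ through $D$ at the same scale. For this purpose we define a hard kernel $h(\eta,t)$ and a soft kernel $k(\eta,t)$, for $\eta\geq0$, by
\begin{align}
(\partial_t+\partial_\eta)h&=\epsilon h-h*h, & h(0,t)&=g(t),
\label{heq}\\
(\partial_t+\partial_\eta)k&=-\epsilon k-k*k, & k(0,t)&=\tilde g(t).
\label{keq}
\end{align}
Both kernels vanish for $\eta<0$. With $\gamma_\omega=h_\omega-\epsilon$, the transform of Eq.\ (\ref{heq}) is the usual differential equation for the anomalous dimension \cite{Book,AKKO}. So $h-\epsilon\,\delta(\eta)$ is the resummed splitting function without any truncation. For $\epsilon=0$, both equations reduce, up to conventions, to that for Simon's $A$-amplitude in inverse spectral theory \cite{Simon}, which is known to be the response kernel of a wave equation \cite{AMR}.

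We first check that the kernels exist. Continue $\alpha_s$ below $t_1$ in any way which keeps it smooth, positive and bounded with bounded derivatives. Integration at fixed $t-\eta$ turns Eq.\ (\ref{keq}) into
\begin{equation}
k(\eta,t)=e^{-I(t-\eta,t)}\tilde g(t-\eta)
-\int_0^\eta d\tau\,e^{-I(t-\tau,t)}(k*k)(\eta-\tau,t-\tau).
\label{kint}
\end{equation}
The equation for $h$ follows by replacing $\tilde g$ with $g$ and $I$ with $-I$. Iterate Eq.\ (\ref{kint}), and let $k_n$ be the term of order $\tilde g^n$. With $\tilde g_*=\sup|\tilde g|$, we have
\begin{equation}
|k_n(\eta,t)|\leq C_{n-1}\,\tilde g_*^n\frac{\eta^{2n-2}}{(2n-2)!}
=\frac{\tilde g_*^n\,\eta^{2n-2}}{n!\,(n-1)!},
\label{bound}
\end{equation}
where the $C_n$ are the Catalan numbers. This follows by induction. Convoluting $\eta^{2i-2}/(2i-2)!$ with $\eta^{2j-2}/(2j-2)!$ and integrating once gives $\eta^{2n-2}/(2n-2)!$ with $n=i+j$, and $\sum_{i+j=n}C_{i-1}C_{j-1}=C_{n-1}$. The corresponding bound for $h$ has an extra factor $\exp(\eta\sup\epsilon)$. Differentiation only adds factors polynomial in $n$ and $\eta$, so both series converge to smooth solutions for all $\eta$.

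Equation (\ref{kint}) also shows that the kernels at $(\eta,t)$ depend on the coupling only between $t-\eta$ and $t$. For $\eta\leq T$ they are thus independent of its continuation. In this range, one-loop running gives the first term
\begin{equation}
k_1(\eta,t)=\left[\frac{4N_c}{b(t-\eta)}+\frac{a}{b(t-\eta)^2}\right]
\left(1-\frac{\eta}{t}\right)^{a/b}.
\end{equation}
At fixed coupling the series sum to
\begin{equation}
h=e^{\epsilon\eta}\,\frac{\gamma_0}{\eta}J_1(2\gamma_0\eta),
\qquad
k=e^{-\epsilon\eta}\,\frac{\gamma_0}{\eta}J_1(2\gamma_0\eta).
\end{equation}

Now let $D$ be any smooth solution of Eq.\ (\ref{mlla}) with bounded support in $\xi$, and consider the remainders
\begin{equation}
r_h=G-h*D,\qquad r_k=F-k\star D .
\end{equation}
Integration by parts gives
\begin{equation}
h*\partial_\xi D=gD+(\partial_\eta h)*D,
\qquad
-k\star\partial_\xi D=\tilde gD+(\partial_\eta k)\star D .
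\end{equation}
We combine these with Eqs.\ (\ref{heq}) and (\ref{keq}), using $\partial_tD=G-\epsilon D=F-\partial_\xi D$ and $(k*k)\star D=k\star(k\star D)$. The result is
\begin{align}
(\partial_t+\partial_\xi)(h*D)&=gD+(\epsilon h-h*h)*D+h*(G-\epsilon D)=gD+h*r_h,\\
(\partial_t+\epsilon)(k\star D)&=\tilde gD-(k*k)\star D+k\star F=\tilde gD+k\star r_k .
\end{align}
Subtracting from Eqs.\ (\ref{formG}) and (\ref{formF}), we see that each remainder obeys a homogeneous equation,
\begin{equation}
(\partial_t+\partial_\xi)r_h=-h*r_h,
\qquad
(\partial_t+\epsilon)r_k=-k\star r_k .
\label{rem}
\end{equation}

The first equation transports $r_h$ at fixed $p$, and its right hand side involves only smaller $\xi$. It is therefore closed in the region $\xi\leq T$. On any finite range of $t$, the maximum $M(t)$ of $|r_h|$ in this region obeys $M(t)\leq M(t_1)+{\rm const}\int_{t_1}^tdt'M(t')$. For an admissible solution $M(t_1)=0$, because $D$ and $G$ vanish for $\xi\leq0$. Gronwall's inequality then gives $M(t)=0$.

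The second equation transports $r_k$ at fixed $x$ and involves only larger $\xi$, so it is closed in the region $\xi\geq L$. There $D$ and $F$ vanish at $t_1$, and the same argument gives $r_k=0$. Hence every admissible solution satisfies, exactly,
\begin{align}
\left.\frac{\partial D}{\partial\ln Q}\right|_x&=h*D-\epsilon D
&&\text{for }\xi\leq T,\text{ i.e.\ }p\geq Q_1,
\label{hard}\\
\left.\frac{\partial D}{\partial\ln Q}\right|_p&=k\star D
&&\text{for }\xi\geq L,\text{ i.e.\ }x\leq m/Q_1 .
\label{soft}
\end{align}
In both cases the support of $D$ restricts the integral to $\eta\leq T$, so only the coupling above $Q_1$ enters.

Equation (\ref{hard}) covers precisely the region allowed by Section \ref{MLLA}. Equation (\ref{soft}) escapes that restriction because it integrates over softer hadrons. Its origin can be seen from Eq.\ (\ref{formF}). The growth at fixed $p$ is an integral over the spectra at the same $x$ and lower jet energies. These refer to lower hadron momenta, and so are recorded in the softer part of the present spectrum. At lowest order, the growth rate is $\gamma_0^2$ times the number of hadrons softer than $p$. In particular it vanishes at the soft end, in agreement with the energy independence derived within the LPHD in Ref.\ \cite{KLO}.

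The two regions overlap when $T>L$, i.e.\ $Q>Q_1^2/m$. Let $c(\xi,t)$ be any smooth function with $0\leq c\leq1$, such that $c=0$ for $\xi\leq L$ and $c=1$ for $\xi\geq T$. Adding $1-c$ times Eq.\ (\ref{hard}) to $c$ times Eq.\ (\ref{soft}), we arrive at our main result,
\begin{equation}
(\partial_t+c\,\partial_\xi)D=(1-c)\,(h*D-\epsilon D)+c\;k\star D,
\qquad 0\leq\xi\leq\ln\frac Qm .
\label{main}
\end{equation}
{\it For $Q>Q_1^2/m$, every admissible solution of the MLLA equation obeys this first order equation exactly, over the whole kinematic range and for every choice of $c$.}

Equation (\ref{main}) is well posed. Both ends of the kinematic range follow curves $d\xi/dt=c$, so these curves map the range at $t_0$ one-to-one onto the range at $t$. No boundary conditions are needed, and no tail such as Eq.\ (\ref{tail}) can appear. In the maximum norm, the right hand side is a linear operator of norm at most
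\begin{equation}
\Gamma(t)=\max\left\{\epsilon+\int_0^Td\eta\,|h|,\ \int_0^Td\eta\,|k|\right\}.
\end{equation}
Iteration along the curves therefore converges to a unique solution for any continuous input. An error in the input grows by at most the factor $\exp\int_{t_0}^tdt'\,\Gamma(t')$.

The condition on the starting scale cannot be weakened. Write $T_0=t_0-t_1$. If $T_0\geq L$, Eqs.\ (\ref{hard}) and (\ref{soft}) give $\partial_tD$ at $t_0$ for all $\xi$, and Eq.\ (\ref{mlla}) then fixes $D$ for all $t\geq t_1$. If $T_0<L$, take $D=0$ at $t_0$, together with a smooth $G\neq0$ supported inside $T_0<\xi<L$. Evolving down to $t_1$ extends the support to the left by at most $T_0$, so this solution is admissible. Its spectrum vanishes at $t_0$ but not just above. Adding a small multiple of it to the solution with data $(f,f)$ gives two different non-negative admissible solutions with the same spectrum at $t_0$. Therefore {\it the spectrum at $Q_0$ determines the spectra at all $Q\geq Q_1$ if and only if}
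\begin{equation}
Q_0\geq Q_1^2/m .
\label{threshold}
\end{equation}
For $m=0.14$ GeV, an input at $\sqrt s=14$ GeV suffices if Eq.\ (\ref{mlla}) holds down to about 1 GeV. For an input at the $Z^0$ resonance it need only hold down to 2.5 GeV.

In the overlap region we can eliminate $\partial_tD$ between Eqs.\ (\ref{hard}) and (\ref{soft}). This gives
\begin{equation}
\partial_\xi D=k\star D-h*D+\epsilon D,\qquad L\leq\xi\leq T .
\label{shape}
\end{equation}
The slope of the spectrum is thus fixed by its softer and harder parts at the same energy, with $\Lambda_{\rm QCD}$ as the only parameter. As a check, take fixed coupling, $\epsilon=0$ and the solution $D=I_0(2\gamma_0\sqrt{\xi y})$, with $y=T-\xi$, which arises in the limit $L\to0$. Both sides of Eq.\ (\ref{shape}) then equal $g(y-\xi)(1+g\xi y/2)+O(g^3)$.

Equation (\ref{shape}) is the only constraint which admissibility places on the shape. To see this, let $T_0>L$, and let a smooth function supported in $0\leq\xi\leq T_0+L$ satisfy it at $t_0$. Equations (\ref{hard}) and (\ref{soft}) then define $\partial_tD$ consistently, and we can solve Eq.\ (\ref{mlla}) down to $t_1$. Gronwall's inequality, applied to Eq.\ (\ref{rem}) in the downward direction, shows that Eqs.\ (\ref{hard}) and (\ref{soft}) continue to hold. The first is closed in $\xi\leq0$ and the second in $\xi\geq T+L$, so $D$ remains zero in both regions. The solution is therefore admissible.

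In a fit, one would parameterize $D(\xi,t_0)$ as in Ref.\ \cite{AKKO}, compute the kernels from Eq.\ (\ref{kint}) and its analogue for $h$, and use Eq.\ (\ref{main}) in place of Eq.\ (\ref{E}). The result is independent of $c$ whenever the input satisfies Eq.\ (\ref{shape}).

\section{Further studies}
\label{FS}

So far we have used a sharp lower limit on $p$, and an equation which keeps only the pole and the constant term of the gluon splitting function in moment space. We now remove each restriction in turn.

If $p$ is the three-momentum, the spectrum has no edge but falls as $p^3$. Suppose accordingly that the data at $t_1$ and their derivatives are $O(e^{-3\xi})$, and that $\tilde g_*<9/4$. Summing Eq.\ (\ref{bound}) gives
\begin{equation}
\int_0^\infty d\eta\,e^{-3\eta}|k|\leq K_3=\frac{3-\sqrt{9-4\tilde g_*}}{2}<\frac32 .
\end{equation}
All integrals converge, so Eq.\ (\ref{rem}) still holds. It shows that $\sup_\xi e^{3\xi}|r_k|$ grows at most as $e^{K_3T}$. Hence Eq.\ (\ref{soft}) acquires a correction of $O(Q^{-3+K_3})$ at fixed $p$, while Eq.\ (\ref{hard}) is unchanged.

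We return to $p\geq m$, and let $D=(D_q,D_g)^{\rm T}$ contain the spectra of quark and gluon jets. The angular ordered evolution equation, from which the MLLA is obtained \cite{Book,DMS}, has the form
\begin{equation}
\partial_tD(\xi,t)=\int_0^\infty d\eta\,\phi(\eta,t)\,D(\xi-\eta,t-\eta),
\qquad
\phi(\eta,t)=R(t-\eta)+\rho(\eta,t).
\label{master}
\end{equation}
At leading order, $\phi$ is $z\alpha_s(t-\eta)/\pi$ times the matrix of splitting functions at $z=e^{-\eta}$. Their $1/z$ terms give
\begin{equation}
R=g\begin{pmatrix}0&C_F/N_c\\0&1\end{pmatrix},
\end{equation}
and the remaining part $\rho$ is $O(e^{-\eta})$. We regulate the plus distributions by a fixed cut on $1-z$, so that $\rho$ is an integrable function plus a multiple of $\delta(\eta)$. The scalar case $R=g$, $\rho=-\epsilon\,\delta(\eta)$ reproduces Eq.\ (\ref{mlla}).

We will use only the following properties. The matrices $R$ and $\rho$ depend smoothly on $t$. For some $\sigma>0$, both $|R|$ and $\int d\eta\,e^{\sigma\eta}(|\rho|+|\partial_t\rho|)$ are bounded uniformly in $t$, with the coupling continued below $t_1$ as before. At leading order any $\sigma<1$ is allowed. Higher order corrections with these properties may be included.

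We take $D$ to be any smooth function which vanishes outside $m\leq p\leq Q$ and obeys Eq.\ (\ref{master}) for $t\geq t_1$. It need not obey any equation below $t_1$. The right hand side of Eq.\ (\ref{master}) involves the spectra at all lower energies. We eliminate them by adapting the special solutions of Ryabov and Driver for equations with small delay \cite{Driver}. An exponential weight takes the place of their smallness condition, so the coupling need not be small.

Let $u$ stand for $\xi$ or for $y=\ln(p/m)$. Kernels will be matrix valued measures on $\eta\geq0$, and their products and their action on functions of $u$ will be convolutions. This action is $*$ for $u=\xi$ and $\star$ for $u=y$. We use the norms
\begin{equation}
\|X\|=\int d\eta\,e^{-\nu\eta}|X(\eta)|,
\qquad
\|D\|=\sup_u e^{-\nu u}|D(u)|,
\end{equation}
which are submultiplicative. The shift $\Theta_\eta$, which replaces $u$ by $u-\eta$, has norm $e^{-\nu\eta}$.

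For a continuous family of kernels with $\|X(t)\|\leq K$, define $U_X$ by $\partial_{t'}U_X(t',t)=X(t')U_X(t',t)$ and $U_X(t,t)=1$. Its Dyson series gives
\begin{equation}
\|U_X\|\leq e^{K|t-t'|},
\qquad
\|U_X-U_{X'}\|\leq|t-t'|\,e^{K|t-t'|}\sup\|X-X'\| .
\label{Ubound}
\end{equation}
If $w=\partial_tD-XD$, with the derivative taken at fixed $u$, then
\begin{equation}
D(t-\eta)=U_X(t-\eta,t)D(t)-\int_{t-\eta}^tdt'\,U_X(t-\eta,t')\,w(t').
\label{voc}
\end{equation}

We begin with the hard side, $u=\xi$, and define the matrix of splitting functions $P$ by
\begin{equation}
P(t)=\int_0^\infty d\eta\,\phi(\eta,t)\,\Theta_\eta\,U_P(t-\eta,t).
\label{Pdef}
\end{equation}
This is the reciprocity relation of Ref.\ \cite{DMS} in integral form. Set $K=1+\sup_t\int d\eta\,|\rho|$, and choose $\nu$ so large that, for all $t$,
\begin{equation}
\int d\eta\,|\phi|\,e^{-(\nu-K)\eta}\leq K,
\qquad
\int d\eta\,\eta\,|\phi|\,e^{-(\nu-K)\eta}\leq\frac12 .
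\label{small}
\end{equation}
By Eq.\ (\ref{Ubound}), the right hand side of Eq.\ (\ref{Pdef}) is a contraction on the families with $\|P\|\leq K$, so it has a unique fixed point there. Inserting Eq.\ (\ref{voc}) with $X=P$ into Eq.\ (\ref{master}), we find for $t\geq t_1$
\begin{equation}
w(t)=-\int_0^\infty d\eta\,\phi(\eta,t)\,\Theta_\eta
\int_{t-\eta}^tdt'\,U_P(t-\eta,t')\,w(t').
\end{equation}
At a point with $\xi\leq t-t_1$, the right hand side involves $w(\xi',t')$ only for $\xi'\leq\xi-\eta\leq t'-t_1$. Moreover $w=0$ for $\xi'<0$. By Eq.\ (\ref{small}), the supremum of $e^{-\nu\xi}|w|$ on any triangle $0\leq\xi\leq t-t_1\leq T_{\max}$ is at most half of itself, and so vanishes. Therefore
\begin{equation}
\left.\frac{\partial D}{\partial\ln Q}\right|_x=P*D
\qquad\text{exactly, for }p\geq Q_1 .
\label{hard2}
\end{equation}

On the soft side we take $u=y$, and until Eq.\ (\ref{soft2}) all $t$ derivatives are at fixed $y$. Equation (\ref{master}) becomes
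\begin{equation}
(\partial_t+\partial_y)D(t)=\int_{-\infty}^tdt'\,R(t')D(t')
+\int_0^\infty d\eta\,\rho(\eta,t)D(t-\eta).
\end{equation}
We differentiate in $t$, set $F=\partial_tD$ and use $D(t-\eta)=D(t)-\int_0^\eta d\eta'F(t-\eta')$. This gives
\begin{equation}
(\partial_t+\partial_y)F(t)=\tilde R(t)D(t)+\int_0^\infty d\eta\,\mu(\eta,t)F(t-\eta),
\label{Feq}
\end{equation}
where
\begin{equation}
\tilde R=R+\int_0^\infty d\eta\,\partial_t\rho,
\qquad
\mu(\eta,t)=\rho(\eta,t)-\int_{\eta'>\eta}d\eta'\,\partial_t\rho(\eta',t).
\end{equation}
By assumption, $R_*=\sup_t|\tilde R|$ and $\kappa=\sup_t\int d\eta\,e^{\sigma\eta}|\mu|$ are finite. We now choose
\begin{equation}
K=\min\left\{\frac\sigma2,\frac{2R_*}{\sigma}\right\},
\qquad
\lambda=2\kappa+\frac{2R_*}{\sigma},
\qquad
\nu=\sigma+\lambda,
\end{equation}
and define the soft kernel by
\begin{equation}
\begin{split}
k(t)&=\int_0^\infty d\tau\,\Theta_\tau\,N(t-\tau),\\
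N(t)&=\tilde R(t)-k(t)^2+\int_0^\infty d\eta\,\mu(\eta,t)\,k(t-\eta)\,U_k(t-\eta,t).
\end{split}
\label{kdef}
\end{equation}
In the MLLA case this reduces to Eq.\ (\ref{keq}).

If $\|k\|\leq K$, the right hand side of the first line has norm at most $(R_*+K^2+\kappa K)/\nu$. This does not exceed $K$, since $R_*/K+K=\sigma/2+2R_*/\sigma$. By Eq.\ (\ref{Ubound}) and $(1+K\eta)e^{K\eta}\leq e^{\sigma\eta}$, its Lipschitz constant is at most $(2K+\kappa)/\nu<1$. Iteration of Eq.\ (\ref{kdef}) therefore converges, to a kernel which is independent of $D$.

The first line of Eq.\ (\ref{kdef}) implies $(\partial_t+\partial_y)(kD)=ND+kF$. We subtract this from Eq.\ (\ref{Feq}) and use Eq.\ (\ref{voc}) with $X=k$. For $t\geq t_1$, the remainder $w=F-kD$ then obeys
\begin{equation}
(\partial_t+\partial_y)w=-kw+\int_0^\infty d\eta\,\mu(\eta,t)
\left[w(t-\eta)-k(t-\eta)\int_{t-\eta}^tdt'\,U_k(t-\eta,t')\,w(t')\right].
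\label{weq}
\end{equation}
Let $\Omega(t)=\sup_{t'\leq t}e^{\sigma t'}\|w(t')\|$, which is finite because $D$ is smooth and vanishes for $Q<m$. Since $K\leq\sigma/2$, we have $K\int_0^\eta d\tau\,e^{K(\eta-\tau)+\sigma\tau}\leq e^{\sigma\eta}$. The right hand side of Eq.\ (\ref{weq}) thus has norm at most
\begin{equation}
(K+2\kappa)\,e^{-\sigma t}\Omega(t)\leq\lambda\,e^{-\sigma t}\Omega(t).
\end{equation}
Integrating from $t_1$ at fixed $t-y$, and using $\|\Theta_\tau\|=e^{-(\sigma+\lambda)\tau}$, we obtain
\begin{equation}
e^{\sigma t}\|w(t)\|\leq e^{-\lambda T}\Omega(t_1)+\left(1-e^{-\lambda T}\right)\Omega(t).
\end{equation}
The right hand side is non-decreasing in $t$ and at least $\Omega(t_1)$, so it also bounds $\Omega(t)$. This forces $\Omega(t)=\Omega(t_1)$. Hence $|w|\leq\Omega(t_1)e^{\nu y-\sigma t}$, which means
\begin{equation}
\left.\frac{\partial D}{\partial\ln Q}\right|_p=k\star D+w,
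\qquad
|w|\leq C\,x^\sigma\left(\frac pm\right)^{\lambda}.
\label{soft2}
\end{equation}
The constant $C$ depends on the hadronization, but not on $p$ or $Q$. The exponent $\lambda$ is of the order of the largest value of $\alpha_s$, and depends logarithmically on the cut on $1-z$.

Finally, for $Q>2Q_1$, choose $c=1$ for $p\leq Q_1$ and $c=0$ for $p\geq2Q_1$. In the variables $(\xi,t)$, Eqs.\ (\ref{hard2}) and (\ref{soft2}) combine to give
\begin{equation}
(\partial_t+c\,\partial_\xi)D=(1-c)\,P*D+c\;k\star D+O(Q^{-\sigma}),
\label{main2}
\end{equation}
{\it uniformly over the whole kinematic range.} Without the last term, this equation is well posed for the same reason as Eq.\ (\ref{main}). Its input consists of the quark and gluon spectra at one scale, as in a conventional fit. To lowest order $k(\eta,t)=R(t-\eta)$, and its soft part reads
\begin{equation}
\left.\frac{\partial}{\partial\ln Q}\right|_p
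\begin{pmatrix}D_q\\D_g\end{pmatrix}
=\frac2\pi\begin{pmatrix}C_F\\N_c\end{pmatrix}
\int_m^p\frac{dp'}{p'}\,\alpha_s\!\left(\frac{Qp'}{p}\right)D_g(p',Q).
\end{equation}

\section{Conclusions}
\label{Concl}

We have extended the model-independent evolution of hadron spectra to the whole range of $\xi$. The evolution used in Ref.\ \cite{AKKO} produces a sizeable oscillating tail which is absent from the MLLA equation. No other splitting function can reproduce the solutions of that equation for $p<Q_1$. In this region the spectrum obeys instead a closed equation at fixed momentum, with a calculable kernel acting on the softer hadrons.

The combined equation, Eq.\ (\ref{main}), needs one input spectrum. It is exact for every admissible hadronization once $Q_0>Q_1^2/m$, and this threshold is sharp. With quark-gluon mixing and the full $z$ dependence of the splitting functions, regulated at $z\to1$, it takes the form of Eq.\ (\ref{main2}), whose remainder falls as a power of $Q$.

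These results inherit the physical accuracy of Eqs.\ (\ref{mlla}) and (\ref{master}). We have not included coefficient functions, hadron mass effects in the kernels, or the large angle soft radiation which requires the full BFKL kernel \cite{CCSZ,HSZ}. Nor have we shown that the data beyond the peak are reproduced, since that requires a new fit. A first test would be to apply Eq.\ (\ref{shape}) to the spectra at the highest LEP energies, where the overlap region is widest. It needs no evolution, and would give $\Lambda_{\rm QCD}$ from the shape of a single spectrum without the LPHD.

\end{document}
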